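\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\lO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\upshape}

\begin{document}

\title{A Short Proof of the Factorial Bound\\
for the Weakly Aconjunctive $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hausmann, Schr\"oder and Deifel proved that limit-deterministic parity
automata with $n$ states and $k$ priorities have deterministic
equivalents of size $\lO((nk)!)$ with $\lO(nk)$ priorities, and that
weakly aconjunctive formulas of size $n$ and alternation depth $k$ have
satisfiability games with the same bounds. We derive both results from
one elementary lemma on orbits of partial functions. For automata, the
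function takes a transition of extremal priority; for formulas, it
takes the left conjunct. The proof needs no tableaux, tracking
automata, compartments or intermediate B\"uchi automata, and it covers
unguarded formulas as well. It relies only on the game semantics of the
$\mu$-calculus and on memoryless determinacy.
\end{abstract}

\section{Introduction}

To build a model of a formula of the modal $\mu$-calculus~\cite{Kozen83},
one has to make sure that no least fixpoint is postponed forever. In
general, this requirement is turned into a parity condition by the
determinization procedure of Safra and
Piterman~\cite{Safra88,Piterman07}. The \emph{weakly aconjunctive}
fragment~\cite{Walukiewicz00} allows for something cheaper. Hausmann,
Schr\"oder and Deifel~\cite{HSD18} showed that satisfiability of its
formulas of size $n$ and alternation depth $k$ is decided by parity
games of size $\lO((nk)!)$ with $\lO(nk)$ priorities, and that the
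satisfiable ones have models of size $\lO((nk)!)$. They deduce this
from a determinization theorem, with the same bounds, for
\emph{limit-deterministic} parity automata.

Their proof passes through five stages. It imports a theorem that
characterizes satisfiability by tableaux without bad branches. It
describes limit-determinism in terms of sets of states called
compartments. Using this description and a calculus of deferrals, it
constructs a limit-deterministic automaton that recognizes the bad
branches. This automaton is translated into a B\"uchi automaton, which
is shown to be limit-deterministic again. Finally, the B\"uchi
automaton is determinized.

We give a direct proof of both results. Instead of carrying
limit-determinism through a series of translations, we write down the
partial function that the relevant runs eventually follow. In a
limit-deterministic automaton, it selects a transition of extremal
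priority, so no analysis of the transition graph is needed. In a
suitably written formula, it selects the left conjunct. Sorting the
orbits of these functions by age yields the parity condition, in a
lemma that holds for arbitrary partial functions.

The resulting game watches only leftmost paths through the formula, and
we compare it with the evaluation game directly. If the formula has a
model, then the watched paths are plays of a winning strategy, so they
are harmless. Conversely, in the model built from the game, any lost
play would eventually be a watched path. This is the only use of
aconjunctivity. We never need to recognize bad branches or to know that
tableaux are complete.

Section~\ref{sec:det} contains the lemma on orbits and the
determinization theorem. Section~\ref{sec:games} constructs the games
and the small models.

\medskip\noindent{\textbf{\sffamily Related Work}}\quad
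Sorting by age is an old idea. Ordered lists of obligations occur in
the treatments of aconjunctivity by Kozen~\cite{Kozen83} and
Walukiewicz~\cite{Walukiewicz00}. The priorities in
Definition~\ref{def:update}, and the argument that an index can
decrease only finitely often, come from the determinization of
limit-deterministic B\"uchi automata by Esparza et al.~\cite{EKRS17},
found independently in~\cite{HSD18}. Pairing a state with a guessed
priority comes from the usual translation of parity into B\"uchi
conditions (see~\cite{KKV01}). Lemma~\ref{lem:orbit} merges these two
ideas. Our contribution is the direct reduction of both theorems to it.

Satisfiability games go back to Niwi\'nski and Walukiewicz~\cite{NW96};
Friedmann and Lange~\cite{FL13} treat unguarded formulas. Our modal
step is the rule for covers of Janin and Walukiewicz~\cite{JW95}, and
covers are also read as single formulas in the appendix
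of~\cite{HSD18}. The closest later account is the survey by Hausmann
and Piterman~\cite{HP22}. It replaces tableaux with tree automata and
choice functions, but still treats aconjunctive formulas through
tracking automata and limit-deterministic B\"uchi automata. Making all
non-modal choices in one move, and arguing from the game semantics, are
familiar techniques; see Enqvist et al.~\cite{ESV18} and
Tamura~\cite{Tamura26}, whose subject is the completeness of Kozen's
axioms.

\section{Determinizing Along Orbits}\label{sec:det}

Throughout, a sequence of priorities satisfies the \emph{parity
condition} if its $\liminf$ is even. The convention of~\cite{HSD18},
which uses $\limsup$, is obtained by subtracting all priorities from a
large even number.

\subsection{Orbits and Permutations}

Fix a finite set $V$ and a finite nonempty set $H\subseteq\mathbb N$,
and put $m=|V|\cdot|H|$.

\begin{defn}[Steps and orbits]
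A \emph{step} from $U\subseteq V$ to $U'\subseteq V$ is a triple
$s=(f,\beta,U')$, where $f$ is a partial function from $U$ to $U'$ and
$\beta\colon\mathrm{dom}(f)\to\mathbb N$. Given steps
$s_t=(f_t,\beta_t,U_{t+1})$ from $U_t$ to $U_{t+1}$ for all
$t\in\mathbb N$, an \emph{orbit} is an infinite sequence
$(v_t)_{t\geq t_0}$, starting at any time $t_0$, such that
$v_{t+1}=f_t(v_t)$ for all $t\geq t_0$. Its \emph{value} is
$\liminf_t\beta_t(v_t)$.
\end{defn}

We want to detect orbits with value in $H$. A pair $(v,c)$ will stand
for the guess that the orbit through $v$ has value $c$.

\begin{defn}[Lists and updates]\label{def:update}
A \emph{list} with \emph{label} $U\subseteq V$ is an enumeration of
$U\times H$ without repetitions. Given such a list $\ell$ and a step
$s=(f,\beta,U')$ from $U$, we obtain a list $\ell\cdot s$ with label
$U'$ as follows.
\begin{enumerate}
\item Replace each entry $(v,c)$ with $(f(v),c)$ if $f(v)$ is defined
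and $\beta(v)\geq c$, and delete it otherwise.
\item Append the elements of $U'\times H$ in a fixed order, and then
delete every entry that repeats an earlier one.
\end{enumerate}
The $i$-th entry $(v,c)$ of $\ell$, counting from $1$, \emph{emits}
$2i-1$ if it is deleted in either phase, and emits $2i$ if it survives
and $\beta(v)=c$. The \emph{priority} of the update is the least number
emitted, or $2m+1$ if there is none.
\end{defn}

There are at most $\sum_{j=0}^m m!/(m-j)!\leq e\cdot m!$ lists.

\begin{lemma}\label{lem:orbit}
Let $\ell_{t+1}=\ell_t\cdot s_t$ for all $t\in\mathbb N$. The
priorities of these updates satisfy the parity condition if and only if
some orbit has its value in $H$.
\end{lemma}

\begin{proof}
Suppose that the $\liminf$ of the priorities is $2i$. Start at a time
when the priority is $2i$ and after which it is never smaller. From
then on, none of the first $i$ entries is deleted. So the $i$-th entry
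of $\ell_t$ is $(v_t,c)$ for a fixed $c\in H$ and an orbit $(v_t)$ with
$\beta_t(v_t)\geq c$. Equality holds whenever the priority is $2i$, so
the orbit has value $c$.

Conversely, let $(v_t)$ be an orbit with value $c\in H$, started so
late that always $\beta_t(v_t)\geq c$. Let $i_t$ be the index of
$(v_t,c)$ in $\ell_t$. The survivors among the first $i_t$ entries form
a prefix of $\ell_{t+1}$. This prefix contains $(v_{t+1},c)$, since
entry $i_t$ can be deleted only in favour of an earlier copy. Hence
$i_{t+1}\leq i_t$, with strict inequality if one of the first $i_t$
entries is deleted. Thus $i_t$ is eventually a constant~$i$. From then
on all odd priorities exceed $2i$, while $2i$ is emitted infinitely
often. So the $\liminf$ is even.\qed
\end{proof}

\subsection{Determinizing Limit-Deterministic Parity Automata}

Let $\mathcal A=(V,\Sigma,\delta,u_0,\alpha)$ be a parity automaton,
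with transitions $\delta\subseteq V\times\Sigma\times V$, initial state
$u_0$ and priorities $\alpha\colon\delta\to\mathbb N$. An infinite run
from $u_0$ is \emph{accepting} if the $\liminf$ $c$ of its priorities
is even. As in~\cite{HSD18}, we call $\mathcal A$
\emph{limit-deterministic} if, from some point on in every accepting
run, the transition taken is the only one of priority at least $c$ for
the current state and letter.

\begin{theorem}\label{thm:det}
A limit-deterministic parity automaton with $n$ states and $h\geq1$
even priorities is equivalent to a deterministic parity automaton with
at most $e\cdot(nh)!$ states and $2nh+1$ priorities.
\end{theorem}

\begin{proof}
Let $H$ be the set of even priorities. For each state $v$ and letter
$a$, choose an $a$-transition from $v$ of greatest priority, if there
is any; call its target $f_a(v)$ and its priority $\beta_a(v)$. The
deterministic automaton has the lists as states, and starts in a list
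with label $\{u_0\}$. On reading $a$ in a list with label $U$, it
performs the update for the step $(f_a|_U,\beta_a|_U,\delta(U,a))$,
with the priority of that update. Here $\delta(U,a)$ is the set of
$a$-successors of states in $U$.

The label is always the set of states reachable on the input read so
far. Hence an orbit with value in $H$ is a tail of an accepting run.
Conversely, by limit-determinism, an accepting run eventually takes
only the chosen transitions, so it has a tail that is an orbit with
value in $H$. Now apply Lemma~\ref{lem:orbit}.\qed
\end{proof}

An automaton without even priorities accepts nothing, so we obtain the
first result of~\cite{HSD18}.

\begin{corollary}
Every limit-deterministic parity automaton with $n$ states and $k$
priorities has a deterministic equivalent with $\lO((nk)!)$ states and
$\lO(nk)$ priorities. For B\"uchi automata, $e\cdot n!$ states and
$2n+1$ priorities suffice.
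\end{corollary}

\section{Games for the Weakly Aconjunctive $\mu$-Calculus}
\label{sec:games}

\subsection{The $\mu$-Calculus}

Formulas are built from \emph{literals} $\top,\bot,p,\neg p$ and
variables $X$ by means of $\wedge$, $\vee$, $\langle a\rangle$, $[a]$,
$\mu X$ and $\nu X$. They have their usual meaning in Kripke structures
$(W,(R_a)_a,\pi)$. Fix a closed formula $\phi$ of size $n$, not
necessarily guarded. We identify occurrences of subformulas with
\emph{nodes} of its syntax tree, which has the root at the top and at
most $n$ nodes.

Nodes $\mu X.\psi$ and $\nu X.\psi$ are \emph{binders}. A node
\emph{depends} on a binder strictly above it if it contains a variable
bound by that binder. Two notions are defined by recursion from the
root. A node is \emph{active} if it depends on a $\mu$-binder or on an
active binder. The \emph{level} of a binder is the least natural
number, odd for $\mu$ and even for $\nu$, that is at least the level of
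every binder on which it depends. Fix an upper bound $k\geq1$ on the
levels. The alternation depth of $\phi$ bounds the levels, both in the
sense of~\cite{HSD18} and in the usual sense
(Appendix~\ref{app:bounds}).

A \emph{cover} is a conjunction of the form
\[
\langle a\rangle\psi_1\wedge\dots\wedge\langle a\rangle\psi_j\wedge
[a](\psi_1\vee\dots\vee\psi_j).
\]
We assume that $\phi$ is \emph{weakly aconjunctive}: apart from the
conjunctions that make up covers, every conjunction has at most one
active conjunct. This includes the aconjunctive formulas, as well as
the formulas of~\cite{HSD18}, in which an active conjunction consists
of an inactive formula and a cover.

We prepare the syntax tree in two ways. First, we replace each cover
with its box, and mark the disjuncts $\psi_1,\dots,\psi_j$ below it as
the \emph{demands} of that box. Other boxes have no demands, and a
remaining diamond $\langle a\rangle\psi$ has the single demand $\psi$.
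This changes no dependencies between the remaining nodes. Second, we
swap conjuncts so that
\begin{equation}
\text{no right conjunct is active.}\tag{$*$}
\end{equation}
Let $V$ be the resulting set of nodes. Boxes and diamonds are
\emph{modal} nodes. The \emph{priority} of a node is its level if it is
a binder, and $k+1$ otherwise. We use the lists of
Section~\ref{sec:det} for this $V$ and the set $H$ of odd numbers up to
$k$, so that $m\leq n\lceil k/2\rceil$.

\subsection{Evaluation Games}

Games are played by Eloise and Abelard, and a player who has to move
but cannot loses. In a \emph{parity game}, the edges carry priorities
from a finite set, and Eloise wins the infinite plays that satisfy the
parity condition. We allow parallel edges.

The \emph{evaluation game} for $\phi$ on a Kripke structure proceeds
from a position $(w,\psi)\in W\times V$ as follows.
\begin{itemize}
\item At a literal the play ends, and Eloise wins if and only if the
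literal holds at~$w$.
\item Eloise chooses a child of a disjunction, and Abelard a child of a
conjunction. From a binder the play moves to its body, and from a
variable to its binder. These \emph{local moves} leave $w$ unchanged.
\item At a modal node with action $a$, Abelard may choose a demand
$\chi$; then Eloise chooses $w'\in R_a(w)$ and the play moves to
$(w',\chi)$. At a box $[a]\psi'$, he may instead choose $w'\in R_a(w)$
and move to $(w',\psi')$.
\end{itemize}
Eloise loses an infinite play if and only if the topmost binder visited
infinitely often is a $\mu$-binder. This is the standard evaluation
game, except that the two copies of each $\psi_i$ in a cover are
identified and Abelard selects a conjunct of the cover in one move.
Neither change affects the winner. We use two textbook results, neither
of which concerns satisfiability or determinization.

\begin{theorem}[\cite{EJ91,Zielonka98,Wilke01}]\label{thm:standard}
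\begin{enumerate}
\item The formula $\phi$ holds at $w$ if and only if Eloise wins the
evaluation game from $(w,\phi)$.
\item If Eloise wins a finite or infinite parity game from some
position, then she has a memoryless strategy that wins from there.
\end{enumerate}
\end{theorem}

The next lemma is all we need to know about the structure of $\phi$.

\begin{lemma}\label{lem:left}
Eloise loses an infinite play of the evaluation game if and only if the
$\liminf$ of the priorities of its nodes lies in $H$; otherwise this
$\liminf$ is even. If she loses, then Abelard chooses a right conjunct
only finitely often.
\end{lemma}

\begin{proof}
Let $I$ be the set of nodes visited infinitely often, and consider a
tail of the play that stays in $I$. The play can leave the subtree at a
node $\psi$ only by jumping to a binder on which $\psi$ depends. Hence
all of $I$ lies in the subtree at a node $\theta\in I$ of least depth,
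and $\theta$ is a binder because the play returns to it. The play
leaves the subtree at every other $\psi\in I$, so each such $\psi$
depends on a binder in $I$.

By induction on depth, it follows that no binder in $I$ has a smaller
level than $\theta$. So the $\liminf$ is the level of $\theta$, which
proves the first claim. If $\theta$ is a $\mu$-binder, the same
induction shows that all nodes in $I\setminus\{\theta\}$ are active.
By~$(*)$, none of them is a right conjunct.\qed
\end{proof}

In particular, the evaluation game is a parity game.

\subsection{Permutation Games}

In the satisfiability game, Eloise describes a world, and Abelard asks
for one of its successors. Both kinds of move are steps.

A \emph{choice} $\sigma$ gives a truth value to each proposition in
$\phi$ and selects a child of each disjunction. A \emph{$\sigma$-path}
is a maximal sequence of nodes, connected by local moves, that follows
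$\sigma$ at disjunctions. It ends in a modal node, ends in a literal,
or is infinite. We call $\sigma$ \emph{safe} for $U\subseteq V$ if,
under its truth values, Eloise wins all $\sigma$-paths of the last two
kinds that start in $U$. From each node there is exactly one
\emph{leftmost} $\sigma$-path, which always takes the left conjunct.

\begin{defn}[Permutation games]
The parity game $\G(\phi)$ has positions $(\exists,\ell)$ and
$(\forall,\ell)$ for each list $\ell$. It starts at
$(\exists,\ell_0)$, where $\ell_0$ has label $\{\phi\}$. Let $U$ be
the label of $\ell$.
\begin{itemize}
\item At $(\exists,\ell)$, Eloise plays a choice $\sigma$ that is safe
for $U$. Let $U'$ be the set of modal nodes in which $\sigma$-paths
from $U$ end. If the leftmost $\sigma$-path from $\psi\in U$ ends in a
modal node, let $f(\psi)$ be that node and $\beta(\psi)$ the least
priority on the path.
\item At $(\forall,\ell)$, Abelard plays a pair $(\theta,\chi)$, where
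$\chi$ is a demand of a modal node $\theta\in U$, say with action $a$.
Put $f(\theta)=\chi$, and $f([a]\psi)=\psi$ for every box
$[a]\psi\in U$ other than $\theta$. Let $U'$ be the image of $f$, and
let $\beta$ be constantly $k+1$.
\end{itemize}
In both cases $f$ is undefined elsewhere, and the play moves to the
opponent's position with list $\ell\cdot(f,\beta,U')$. The priority of
the edge is the priority of this update plus one.
\end{defn}

By Lemma~\ref{lem:orbit}, Eloise wins an infinite play of $\G(\phi)$
exactly when none of its orbits has its value in $H$.

\begin{theorem}\label{thm:game}
Eloise wins $\G(\phi)$ if and only if $\phi$ is satisfiable. In that
case, $\phi$ has a model with at most $e\cdot m!$ worlds.
\end{theorem}

\begin{proof}
\emph{From a model to a strategy.} Let $\phi$ hold at $w_0$, and let
$\tau$ be a memoryless strategy that wins the evaluation game from
$(w_0,\phi)$. While playing $\G(\phi)$, Eloise maintains a world $w$,
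initially $w_0$, such that $\tau$ wins from $(w,\psi)$ for all $\psi$
in the current label.

In her turn, she plays the choice $\sigma$ given by the valuation at
$w$ and the moves of $\tau$ at $w$. All $\sigma$-paths, placed at $w$,
conform to $\tau$. So $\sigma$ is safe and the invariant is preserved.
When Abelard plays $(\theta,\chi)$, she replaces $w$ with the successor
$w'$ by which $\tau$ answers the demand $\chi$ at $(w,\theta)$. For
every $\psi\in\mathrm{dom}(f)$, the passage from $(w,\psi)$ to
$(w',f(\psi))$ is legal and conforms to $\tau$, so the invariant is
preserved again.

Filling in the leftmost paths therefore turns any orbit into an
infinite play that conforms to $\tau$ and starts where $\tau$ wins. By
Lemma~\ref{lem:left}, the value of the orbit is not in $H$. Hence
Eloise wins $\G(\phi)$.

\smallskip\noindent
\emph{From a strategy to a model.} Fix a memoryless winning strategy
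for Eloise in $\G(\phi)$. As worlds, take her positions that are
reachable under this strategy; there are at most $e\cdot m!$ of them.
The valuation at $w$ is that of the choice $\sigma_w$ she plays there.
Each reply $(\theta,\chi)$ to $\sigma_w$ leads to a world $w'$, and we
put $(w,w')$ into $R_a$, where $a$ is the action of $\theta$.

We show that Eloise wins the evaluation game from $\phi$ at the initial
world. She plays in rounds, each of which begins at a position
$(w,\psi)$ with $\psi$ in the label of $w$. She first follows
$\sigma_w$. By safety, either she wins, or the play reaches a modal
node $\theta$ in the label produced by $\sigma_w$. If Abelard cannot
move there, she wins. Otherwise there are two cases.
\begin{itemize}
\item Abelard chooses a demand $\chi$. Then Eloise chooses the world
$w'$ to which the reply $(\theta,\chi)$ leads.
\item The node $\theta$ is a box with action $a$, and Abelard chooses
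$w'\in R_a(w)$. Then Eloise fixes a reply $(\theta',\chi)$ that put
$(w,w')$ into $R_a$. If $\theta'=\theta$, then $\chi$ is a disjunct of
the argument of $\theta$, and she descends to it, regardless of
$\sigma_{w'}$. This descent passes through disjunctions only.
\end{itemize}
In both cases we have singled out a move of Abelard in $\G(\phi)$ that
leads to $w'$, and the play has arrived at $(w',f(\theta))$, where $f$
is the function of that move. As $f(\theta)$ is in the label of $w'$,
the next round can begin.

Eloise thus wins all plays with finitely many rounds. A play with
infinitely many rounds determines a play of $\G(\phi)$ that conforms to
her winning strategy. Suppose that she loses the former play. By
Lemma~\ref{lem:left}, almost all of its rounds follow leftmost paths.
The first and last nodes of these paths then form an orbit of the
latter play, and by the same lemma its value is in $H$. This is a
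contradiction.\qed
\end{proof}

The game has at most $2e\cdot m!$ positions and $2m+1$ priorities,
where $m\leq n\lceil k/2\rceil\leq nk$. Each move can be checked and
carried out in polynomial time: to test safety, look for a reachable
false literal or a reachable cycle whose least priority is odd. The
reachable part of the game also has only $\lO((nk)!)$ edges
(Appendix~\ref{app:bounds}). This gives the remaining results
of~\cite{HSD18}.

\begin{corollary}
For every weakly aconjunctive formula of size $n$ and alternation depth
at most $k$, where $k\geq1$, one can construct a parity game of size
$\lO((nk)!)$ with $\lO(nk)$ priorities that Eloise wins if and only if
the formula is satisfiable. If it is satisfiable, then it has a model
of size $\lO((nk)!)$.
\end{corollary}

\begin{expl}
Let $\phi=\mu X.\langle a\rangle X$ and $k=1$, so that $m=3$. After its
first move, the only play of $\G(\phi)$ alternates between the lists
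$[(\langle a\rangle X,1)]$ and $[(X,1)]$. In Abelard's moves nothing is
emitted. In Eloise's moves the entry passes a binder of level $1$ and
emits $2$. The edge priorities are $8$ and $3$, so she loses. For
$\nu X.\langle a\rangle X$ the lists are the same, but the binder has
level $0$. Her moves now delete the entry and append it again, so they
have priority $2$, and she wins.
\end{expl}

\section{Conclusion}

The factorial bounds of Hausmann, Schr\"oder and Deifel on automata,
games and models follow from one lemma on orbits and two observations:
an accepting run of a limit-deterministic automaton eventually takes
transitions of greatest priority, and a lost evaluation play of a
weakly aconjunctive formula eventually takes left conjuncts. The games
obtained in this way have size $\lO((n\lceil k/2\rceil)!)$ and do not
require guardedness. They differ from the tableau games implemented
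in~\cite{HSD18}, and we have not studied their practical performance or
their coalgebraic versions.

\appendix

\section{Omitted Details on the Parameters}\label{app:bounds}

\subsection*{Levels and Alternation Depth}

Unwinding the definition in~\cite{HSD18} gives the following numbering
of binders, whose maximum is the alternation depth used there. A closed
binder has number $0$ if it is a $\nu$-binder and $1$ if it is a
$\mu$-binder. An open binder has the number of the nearest binder above
it, plus one if their types differ. These numbers are odd exactly for
$\mu$-binders. If a binder $\theta$ depends on $\theta'$, then $\theta$
and all binders strictly between the two are open, so the number of
$\theta$ is at least that of $\theta'$. The levels form the least
numbering with these two properties, so they are bounded by this depth.

Alternation depth is more commonly defined as the greatest length of a
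chain of binders of alternating types, each of which depends, directly
or indirectly, on the next. A binder of level $j\geq2$ depends on one
of the same type and level, or on one of the other type and level
$j-1$. By induction from the root, a binder of level $j$ therefore
starts such a chain of length at least $j$.

\subsection*{Counting Edges}

Let $h=\lceil k/2\rceil$, and let $r<n$ be the number of modal nodes.
Abelard's reachable positions are labelled with sets of modal nodes, so
there are at most $e\cdot(rh)!$ of them. Each has at most $n$ outgoing
edges, since a node is a demand of at most one modal node. Hence Eloise
has at most $1+ne\cdot(rh)!$ reachable positions. Each has at most
$2^{n-r}$ outgoing edges, since disjunctions and propositions together
number at most $n-r$. The total is $\lO(n\,2^{n-r}(rh)!)$.

The quotient $(nh)!/(rh)!$ is a product of at least $n-r$ distinct
positive integers, the largest of which is at least $n$. It is thus at
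least $n\,(n-r-1)!\geq n\,2^{n-r-2}$, and so there are $\lO((nh)!)$
reachable edges. Subdividing them gives a game with the same bounds
that has no parallel edges and carries its priorities on positions.

\end{document}
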